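\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\area}{\mathrm{area}_{\omega}}

\newtheorem{mainthm}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{rem}[thm]{\sc Remark}

\title{A short proof of non-squeezing for convex symplectic images of the Hilbert ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Abbondandolo and Majer that a convex symplectic image of a Hilbert ball satisfies Gromov's non-squeezing inequality. It rests on the observation that loops which are almost optimal in the symplectic isoperimetric inequality of a convex set can be moved into that set by a translation and a slight contraction. In place of bounds on three derivatives of the map and of its inverse, we need only the uniform continuity of its differential.

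\tableofcontents
\end{abstract}

\section*{Introduction}
\addcontentsline{toc}{section}{\numberline{}Introduction}

Our purpose is to give a short and self-contained proof of the infinite-dimensional non-squeezing theorem of Abbondandolo and Majer \cite{am15}. We begin with the setting and with what is known about the problem.

Let $\HH\neq\{0\}$ be a real Hilbert space with a strong symplectic form $\omega$ and a compatible inner product. This means that
\[
\omega(u,v)=(Ju,v) \qquad \forall u,v\in \HH,
\]
where $J$ is a linear isometry with $J^2=-I$. We write $B_r$ for the open ball of radius $r$ about the origin. By a symplectomorphism we mean a $C^1$ diffeomorphism between open subsets of $\HH$ whose differential preserves $\omega$. If $\HH_0$ is a finite-dimensional subspace on which $\omega$ is non-degenerate, the symplectic projector $P:\HH\rightarrow \HH_0$ is characterized by
\begin{equation}
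\label{proj}
\omega(Pz,v)=\omega(z,v) \qquad \forall z\in \HH,\; \forall v\in \HH_0.
\end{equation}

For $\dim \HH<\infty$ and $\dim \HH_0=2$, Gromov \cite{gro85} proved that $P\varphi(B_r)$ has $\omega$-area at least $\pi r^2$ for every symplectomorphism $\varphi$ defined on $B_r$. Kuksin \cite{kuk95} extended this to compact perturbations of linear flows in infinite dimensions (see also \cite{rig19}). The inequality also holds for the flows of several further Hamiltonian PDEs, such as the periodic cubic Schr\"odinger equation \cite{bou94} and the KdV equation \cite{ckstt05}. These results are reduced to Gromov's by finite-dimensional approximation. Sukhov and Tumanov \cite{st14} work instead with pseudoholomorphic discs in $\HH$, and cover for instance short-time flows. Some hypothesis is necessary: Abbondandolo \cite{abb26} has recently found a smooth symplectomorphism of $\ell^2$ which squeezes a ball into a thinner cylinder. Its differential is unbounded on that ball.

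\medskip

Here is the statement that we prove.

\begin{mainthm}
\label{nonsq}
Let $\varphi$ be a symplectomorphism from $B_r$ onto a convex subset of $\HH$, and suppose that $d\varphi$ is uniformly continuous in the operator norm. Then the symplectic projector $P$ onto any symplectic 2-plane $\HH_0\subset\HH$ satisfies
\[
\area\bigl(P\varphi(B_r)\bigr)\geq \pi r^2.
\]
\end{mainthm}

Theorem 1 of \cite{am15} is the case in which $\varphi$ is smooth and the first three differentials of $\varphi$ and $\varphi^{-1}$ are bounded. Indeed, the bound on $d^2\varphi$ alone makes $d\varphi$ Lipschitz. The version for closed balls follows by passing to interiors, since the interior of a convex set is convex.

We keep the general plan of \cite{am15}. To a bounded open convex set $C$ one attaches the number
\begin{equation}
\label{cap}
c(C):=\inf_{\A(x)>0} \frac{L_C(x)^2}{4\,\A(x)},
\end{equation}
where $x$ ranges over loops in $\HH$, $\A(x)$ is the symplectic action, and $L_C(x)$ is the length measured by the support function of $C$. This is Clarke's dual variational problem \cite{cla79} in its isoperimetric form (see \cite{ao08,ak18}), and $c$ is the capacity of Abbondandolo and Majer.\footnote{Take $p=1$ in \cite[Proposition 5.1]{am15}. We shall not use this identification. References to \cite{am15} follow the numbering of the arXiv version.} It is easy to see that $c(B_r)=\pi r^2$ and that $c(C)\leq \area(PC)$. The whole difficulty lies in the invariance of $c$.

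\begin{mainthm}
\label{inv}
Let $\varphi:C\rightarrow D$ be a symplectomorphism between non-empty bounded open convex subsets of $\HH$, with $d\varphi$ uniformly continuous. Then $c(C)=c(D)$.
\end{mainthm}

In \cite[Theorem 8.1]{am15} this is shown when $C$ is smooth and strongly convex, under the third order bounds recalled above. The case of arbitrary convex sets is left open in \cite[Remark 8.2]{am15}.

The obstacle to invariance is that the loops in (\ref{cap}) need not lie in $C$, so that $\varphi$ cannot be applied to them. In finite dimensions a minimizer is homothetic to a closed characteristic of $\partial C$, but in infinite dimensions there may be no minimizer. Abbondandolo and Majer get around this in three stages. They use Moser's argument on the contact hypersurface $\partial C$ to replace $\varphi$ by a homogeneous symplectomorphism of $\HH\setminus\{0\}$. They approximate $D$ by strongly convex sets, so as to make the dual functional differentiable. Finally, they produce Palais--Smale sequences by the deformation lemma and transport them as approximate solutions of Hamilton's equations.

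None of these stages occurs below. We show that a minimizing sequence for (\ref{cap}) can be put \emph{inside} the convex set, in such a way that its action tends to the capacity and its defect $L_C-2\A$ tends to zero (Section \ref{fitsec}). The map $\varphi$ or its inverse can then be applied as it is, and a first order Taylor expansion shows that the defect stays small (Section \ref{invsec}). Sections \ref{loopsec} and \ref{capsec} contain standard preliminaries, with proofs. Beyond calculus, we use only Parseval's identity, the nearest point projection onto a closed convex set, and the fact that a continuous coercive convex function on $\HH$ has a minimum.

The idea of replacing closed characteristics by approximate ones comes from \cite{am15}; we measure the error by the defect, rather than by a differential equation. The fact behind Lemma \ref{translate}, that a curve which fits into no translate of a convex set is blocked by outer normals adding up to zero, is classical in convexity. It was applied to billiards by D.~Bezdek and K.~Bezdek \cite{bb09}, and Akopyan and Karasev \cite{ak18} carried their approach over to closed characteristics.

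\medskip

Let us finally point out that the convexity of the image is essential to Section \ref{fitsec}. Our argument does not address the question, stated in \cite{abb26}, of whether bounds on the derivatives alone imply non-squeezing.

\section{Loops and their symplectic action}
\label{loopsec}

Let $\T:=\R/\Z$. A \emph{loop} is a Lipschitz map $x:\T\rightarrow\HH$. Its action and its length are
\[
\A(x):=\frac12\int_{\T}\omega(x,\dot x)\,dt, \qquad \ell(x):=\int_{\T}\|\dot x\|\,dt.
\]
Neither changes if $x$ is translated. Integration by parts shows that the bilinear form $\int_{\T}\omega(x,\dot w)\,dt$ is symmetric in the loops $x$ and $w$. Hence
\begin{equation}
\label{quad}
\A(x+w)=\A(x)+\int_{\T}\omega(x,\dot w)\,dt+\A(w).
\end{equation}
We shall need the isoperimetric inequality
\begin{equation}
\label{hurwitz}
4\pi\,|\A(x)|\leq \ell(x)^2,
\end{equation}
for which Hurwitz's proof \cite{hur02} works in any dimension. Reparametrize $x$ with constant speed and expand it as $x(t)=\sum_{k\in\Z}e^{2\pi ktJ}a_k$ with $a_k\in\HH$. Then
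\[
\A(x)=\pi\sum_{k\in \Z} k\,\|a_k\|^2, \qquad \ell(x)^2=\int_{\T}\|\dot x\|^2\,dt=4\pi^2\sum_{k\in \Z} k^2\|a_k\|^2,
\]
and (\ref{hurwitz}) follows. The circles $x(t)=e^{2\pi tJ}a_1$ satisfy $4\pi\A(x)=\ell(x)^2$.

\begin{lem}
\label{action}
If $\varphi$ is a symplectomorphism defined on an open convex set $C$, then $\A(\varphi\circ y)=\A(y)$ for every loop $y$ in $C$.
\end{lem}

\begin{proof}
This is Stokes' theorem; we check that $C^1$ regularity suffices. We may assume that $0\in C$. For $s\in[0,1]$ set $x_s:=\varphi(sy)$. By the symmetry noted above,
\[
\A(x_{\sigma})-\A(x_s)=\frac12\int_{\T}\omega(x_{\sigma}-x_s,\dot x_{\sigma}+\dot x_s)\,dt.
\]
Divide by $\sigma-s$ and let $\sigma\rightarrow s$. Since $d\varphi(sy(t))$ is continuous in $(s,t)$ on the compact set $[0,1]\times\T$, we may pass to the limit under the integral:
\[
\frac{d}{ds}\A(x_s)=\int_{\T}\omega\bigl(d\varphi(sy)[y],\,s\,d\varphi(sy)[\dot y]\bigr)\,dt=2s\,\A(y).
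\]
The loop $x_0$ is constant, so $\A(x_1)=\A(y)$.
\end{proof}

\section{The capacity as an isoperimetric constant}
\label{capsec}

Let $\mathscr{C}$ be the family of non-empty bounded open convex subsets of $\HH$. For $C\in\mathscr{C}$, a vector $v$ and a loop $x$, we set
\[
h_C(v):=\sup_{z\in C}\omega(z,v), \qquad L_C(x):=\int_{\T}h_C(\dot x)\,dt.
\]
The functional $L_C$ is subadditive and positively 1-homogeneous. It is unaffected by translations of $x$, and also by translations of $C$, because $\dot x$ has mean zero. Since $L_{B_{\rho}}=\rho\,\ell$, we have
\begin{equation}
\label{coerc}
L_C\geq \rho\,\ell \qquad \mbox{whenever $C$ contains a ball of radius $\rho$.}
\end{equation}
We define $c(C)$ by (\ref{cap}). In other words, $c(C)$ is the largest constant such that
\begin{equation}
\label{iso}
4\,c(C)\,\A(x)\leq L_C(x)^2 \qquad \mbox{for every loop $x$ in $\HH$.}
\end{equation}
It is finite, and it is positive by (\ref{hurwitz}) and (\ref{coerc}).

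\begin{prop}
\label{easy}
The function $c:\mathscr{C}\rightarrow(0,+\infty)$ has the following two properties.
\begin{enumerate}[(i)]
\item {\em (Normalization)} $c(B_r)=\pi r^2$.
\item {\em (Projection)} If $P$ is the symplectic projector onto a symplectic 2-plane $\HH_0$, then $c(C)\leq\area(PC)$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $L_{B_r}=r\ell$, statement (i) is inequality (\ref{hurwitz}) together with its equality case.

For (ii), orient $\HH_0$ by $\omega$, and let the loop $x$ go once counterclockwise around the boundary of the bounded open convex set $PC\subset\HH_0$. Then $\A(x)=\area(PC)>0$. The set $PC$ lies to the left of each tangent line, that is, $\omega(z,\dot x)\leq\omega(x,\dot x)$ for all $z\in PC$. By (\ref{proj}) the same holds for all $z\in C$. Therefore $L_C(x)\leq 2\A(x)$, and (\ref{iso}) gives $c(C)\leq\A(x)$.
\end{proof}

\section{Minimizing sequences inside the convex set}
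\label{fitsec}

The following proposition is the heart of the proof.

\begin{prop}
\label{fit}
For every $C\in\mathscr{C}$ there are loops $x_n:\T\rightarrow C$ such that
\[
\A(x_n)\rightarrow c(C) \qquad\mbox{and}\qquad L_C(x_n)\rightarrow 2c(C).
\]
\end{prop}

We deduce it from a criterion for a loop to have a translate in the closure of $C$.

\begin{lem}
\label{translate}
Let $C\in\mathscr{C}$ and let $x$ be a loop such that
\begin{equation}
\label{test}
\int_{\T}\omega(x,\dot w)\,dt\leq L_C(w) \qquad\mbox{for every loop } w.
\end{equation}
Then $x+b$ takes values in $\overline{C}$ for some $b\in\HH$.
\end{lem}

\begin{proof}
The function
\[
F:\HH\rightarrow\R,\qquad F(a):=\int_{\T}\mathrm{dist}\,(x(t)+a,\overline{C})^2\,dt,
\]
is continuous, convex and coercive, so it attains its minimum at some $b$. Let $p(t)$ be the point of $\overline{C}$ nearest to $x(t)+b$, and set $\nu:=x+b-p$. The map $\nu$ is continuous, and we must show that it vanishes. For every $a\in\HH$ we have
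\[
\int_{\T}\|\nu+a\|^2\,dt\geq F(b+a)\geq F(b)=\int_{\T}\|\nu\|^2\,dt.
\]
Thus $\nu$ has mean zero, and there is a loop $w$ with $\dot w=J\nu$. The nearest point satisfies $(z-p,\nu)\leq0$ for all $z\in\overline{C}$, and $\omega(z,J\nu)=(z,\nu)$. Hence $h_C(\dot w)=(p,\nu)$. Using again that $\nu$ has mean zero, we get
\[
\int_{\T}\|\nu\|^2\,dt=\int_{\T}(x-p,\nu)\,dt=\int_{\T}\omega(x,\dot w)\,dt-L_C(w)\leq0. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{fit}]
After a translation, we may assume that $B_{\rho}\subset C$ for some $\rho>0$. Write $c=c(C)$ and fix $\epsilon\in(0,1)$. The quotient in (\ref{cap}) is scale invariant, so there is a loop $x$ in $\HH$ with
\[
L_C(x)=2c, \qquad c-\epsilon^2\leq\A(x)\leq c.
\]
Let $w$ be any loop with $L_C(w)=\epsilon$. Then $0\leq L_C(x+w)\leq 2c+\epsilon$. In (\ref{quad}), we bound $\A(x+w)$ by (\ref{iso}), and $|\A(w)|$ by (\ref{hurwitz}) and (\ref{coerc}):
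\[
\begin{split}
\int_{\T}\omega(x,\dot w)\,dt&=\A(x+w)-\A(x)-\A(w)\\
&\leq\frac{(2c+\epsilon)^2}{4c}-(c-\epsilon^2)+\frac{\epsilon^2}{4\pi\rho^2}=(1+K\epsilon)\,L_C(w),
\end{split}
\]
where $K:=1+\frac{1}{4c}+\frac{1}{4\pi\rho^2}$. The first and the last term are positively 1-homogeneous in $w$, and $L_C$ vanishes only on constant loops. So the inequality between these two terms holds for every loop $w$, which means that $x/(1+K\epsilon)$ satisfies (\ref{test}). By Lemma \ref{translate} there is $b\in\HH$ such that the loop
\[
x_{\epsilon}:=(1-\epsilon)\Bigl(\frac{x}{1+K\epsilon}+b\Bigr)
\]
takes values in $(1-\epsilon)\overline{C}\subset C$. With $\theta:=(1-\epsilon)/(1+K\epsilon)$ we have $\A(x_{\epsilon})=\theta^2\A(x)$ and $L_C(x_{\epsilon})=2c\,\theta$. These numbers tend to $c$ and to $2c$ as $\epsilon\rightarrow0$.
\end{proof}

\section{Invariance of the capacity and the proof of Theorems \ref{nonsq} and \ref{inv}}
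\label{invsec}

A uniformly continuous map on a bounded convex set is bounded, as one sees by subdividing segments. So in both theorems $d\varphi$ is bounded and $\varphi$ is Lipschitz.

\begin{proof}[Proof of Theorem \ref{inv}]
Since $C$ is bounded and convex and $d\varphi$ is uniformly continuous, there is a function $m:(0,1)\rightarrow[0,+\infty)$, with $m(s)\rightarrow0$ as $s\rightarrow0$, such that
\begin{equation}
\label{taylor}
\bigl\|\varphi(u+s(z-u))-\varphi(u)-s\,d\varphi(u)[z-u]\bigr\|\leq s\,m(s) \qquad\forall u,z\in C,\;\forall s\in(0,1).
\end{equation}
Let $x$ be a loop in $D$. Then $y:=\varphi^{-1}\circ x$ is a loop in $C$, because $\varphi^{-1}$ is locally Lipschitz. Fix $s\in(0,1)$ and a time at which $y$ is differentiable, so that $\dot x=d\varphi(y)[\dot y]$. For every $z\in C$ the point $\varphi(y+s(z-y))$ belongs to $D$. By (\ref{taylor}), and since $d\varphi(y)$ preserves $\omega$,
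\[
h_D(\dot x)\geq\omega\bigl(\varphi(y+s(z-y)),\dot x\bigr)\geq\omega(x,\dot x)+s\,\omega(z-y,\dot y)-s\,m(s)\|\dot x\|.
\]
We take the supremum over $z\in C$, integrate over $\T$ and divide by $s$. The result is a comparison between the defects of $y$ and $x$:
\begin{equation}
\label{defect}
L_C(y)-2\A(y)\leq\frac{L_D(x)-2\A(x)}{s}+m(s)\,\ell(x).
\end{equation}

Now let $x_n$ be the loops in $D$ given by Proposition \ref{fit}, and let $y_n:=\varphi^{-1}\circ x_n$. Then $L_D(x_n)-2\A(x_n)\rightarrow0$, and by (\ref{coerc}) the lengths $\ell(x_n)$ are bounded by some number $M$. By Lemma \ref{action}, $\A(y_n)=\A(x_n)\rightarrow c(D)>0$. By (\ref{iso}), $L_C(y_n)\geq2\sqrt{c(C)\A(y_n)}$ for large $n$. Letting $n\rightarrow\infty$ in (\ref{defect}) with $s$ fixed, we find
\[
2\sqrt{c(C)\,c(D)}-2c(D)\leq m(s)\,M.
\]
Letting $s\rightarrow0$, we conclude that $c(C)\leq c(D)$. This is the only inequality needed for Theorem \ref{nonsq}.

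For the opposite one, we apply the same argument to $\varphi^{-1}$, whose differential is
\[
d(\varphi^{-1})=-J\,(d\varphi\circ\varphi^{-1})^T J.
\]
This is bounded, so $\varphi^{-1}$ is Lipschitz on the convex set $D$. The same formula then shows that $d(\varphi^{-1})$ is uniformly continuous, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonsq}]
The set $\varphi(B_r)$ is open and convex, and it is bounded because $\varphi$ is Lipschitz. By Proposition \ref{easy} and Theorem \ref{inv},
\[
\area\bigl(P\varphi(B_r)\bigr)\geq c\bigl(\varphi(B_r)\bigr)=c(B_r)=\pi r^2. \qedhere
\]
\end{proof}

\begin{rem}
Let $P$ be the symplectic projector onto a symplectic subspace $\HH_0$ of any finite dimension $2k$. By (\ref{proj}), $L_{PC}$ and $L_C$ agree on loops in $\HH_0$. So the capacity of $PC$, computed in $\HH_0$, is at least $c(C)$. For $\varphi$ as in Theorem \ref{nonsq} we obtain
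\[
c\bigl(P\varphi(B_r)\bigr)\geq\pi r^2.
\]
This is the only infinite-dimensional ingredient in the middle-dimensional volume estimate of \cite[Section 8]{am15}.
\end{rem}

\end{document}
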